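\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\Kbar}{\overline{K}}

\begin{document}

\title{Space-filling subvarieties of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $n$-dimensional smooth projective variety over $\FF_q$ contains, in every dimension $1\le k<n$, a smooth complete intersection through all its $\FF_{q^m}$-points which is cut out by forms of any prescribed degree $d\ge 2q^m+O(m)$. Consequently the least degree of a smooth $k$-dimensional subvariety through these points has the order of magnitude $q^{m(n-k)}$. For hypersurface sections through the $\FF_q$-points, every degree $d\ge q+O(1)$ occurs.
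\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\PP^N$ be a smooth, projective, geometrically irreducible variety of dimension $n\ge2$ and degree $\delta$ over the finite field $K=\FF_q$ of characteristic $p$. Let $E$ be the extension field with $Q=q^m$ elements. We call a closed subvariety $Y\subseteq X$ \emph{space-filling} for $E$ if it is defined over $K$, smooth and geometrically irreducible, and satisfies $Y(E)=X(E)$. N.~Katz \cite[Question 10]{katz} asked whether space-filling curves always exist. O.~Gabber \cite{gabber} and B.~Poonen \cite[Corollaries 3.4 and 3.5]{poonen} showed that they do, and Poonen's result covers all dimensions $k\ge1$.

These existence theorems leave open how large the degree of $Y$ has to be. In $\PP^2$ the minimal degree for $E=K$ is $q+2$, by work of G.~Tallini \cite{tallini} and of M.~Homma and S.~J.~Kim \cite{hommakim}. Curves of minimal degree on $\PP^1\times\PP^1$ are studied in \cite{hommakimquadric} and \cite{ahammed}, plane curves of larger degree in \cite{asgarlighioca}, and further concrete examples in \cite{campbell}. For an arbitrary $X$, counting points shows that a $k$-dimensional $Y$ has degree at least about $Q^{n-k}$. We know of no upper bound of this order in the literature.

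Poonen's closed point sieve, which A.~Bucur and K.~Kedlaya \cite{bucurkedlaya} made quantitative and extended to complete intersections, meets two obstacles in low degree. It prescribes the tangent spaces at roughly $Q^n$ points by interpolation. Moreover, it treats the points of large degree by adding $p$-th powers to the equations. For forms of degree $d$ this gives an error of the shape $d^nq^{-d/p}$, which is of no use if $q=p$ and $d$ is a small multiple of $p$.

In this note we show that the counting bound has the correct order for every $X$, $E$ and $k$ (Corollary \ref{order}). More precisely, equations of any degree $d\ge2Q+cm$ suffice, where $c$ depends only on $N$ and $\delta$ (Theorem \ref{main}). For one equation and $E=K$ we lower this to $d\ge q+c$, which is optimal up to the constant (Theorem \ref{hypersurface}). We do not determine the leading coefficient of the minimal degree in general; see Remark \ref{limits}.

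Our equations come from pairing syzygies of the variables with the Frobenius powers $X_i^Q$, as in the examples of Tallini and Katz. The syzygies are built from norm forms, and this replaces interpolation. We keep Poonen's division of the closed points according to their degree. For the points of large degree we use that a singularity repeats along the whole Frobenius orbit. This places the bad equations in a variety of large codimension, whose rational points can be counted as in the geometric sieve of T.~Ekedahl \cite{ekedahl}.

\section{A lemma on syzygies}

We keep the notation of the introduction and put $S=K[X_0,\ldots,X_N]$. The letters $c,c_1,c_2,\ldots$ denote positive constants depending only on $N$ and $\delta$. For a point $x$ of $X$, given by a coordinate vector, let $\widehat T_x$ be the tangent space of the affine cone over $X$ at $x$, and put $T_x=\widehat T_x/\langle x\rangle$. Recall that $X$ is cut out, as a scheme, by forms of degree $\delta$ (see \cite[proof of Theorem 1]{mumford}).

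A \emph{syzygy} is a tuple $\omega=(\omega^0,\ldots,\omega^N)$ of forms in $S$ of a common degree $\deg\omega$ such that $\sum_i\omega^iX_i=0$. Its value $\omega(x)$ is a linear form which vanishes on $x$, so it induces a linear form on $T_x$. The values of the Koszul syzygies $\kappa_{ab}=X_ae_b-X_be_a$ span the dual space of $T_x$ at every point. To a syzygy we attach the form
$$f_\omega=\sum_{i=0}^N\omega^iX_i^Q .$$
If $x$ has coordinates in $E$, then the relation $\sum_i\omega^iX_i=0$ and its derivatives give
\begin{equation}\label{gradient}
f_\omega(x)=0\qquad\text{and}\qquad\nabla f_\omega(x)=\sum_ix_i\nabla\omega^i(x)=-\omega(x).
\end{equation}
So we need syzygies of small degree which are independent on $T_x$ for all $x\in X(E)$. A form over $K$ will be called \emph{anisotropic} if it has no non-trivial zero with coordinates in $E$.

\begin{lemma}\label{combine}
Let $M\ge2$. There is a positive integer $b=b(M,m)\le C(M)(\log 2m)^2$, with $C(M)$ depending only on $M$, such that the following holds.
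\begin{enumerate}
\item In every degree $a\ge b$ there is an anisotropic form in $M$ variables.
\item There are forms $A,B$ over $K$ of degree $b$ in $2M$ variables such that
$$A(s,t)\,s+B(s,t)\,t\ne0\qquad\text{for all } (s,t)\in E^M\times E^M,\ (s,t)\neq(0,0).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_1,a_2$ be the two smallest primes $\ge M$ which do not divide $m$, and put $b=a_1a_2$. The bound on $b$ follows from Chebyshev's estimate that the product of the primes up to $y$ grows exponentially in $y$.

(1) Since $\FF_{q^{a_i}}\otimes_KE$ is a field, the norm of $\FF_{q^{a_i}}$ over $K$, restricted to an $M$-dimensional subspace, is an anisotropic form of degree $a_i$. Every $a\ge b$ is a non-negative integral combination of $a_1$ and $a_2$, so we can take a product of these forms.

(2) By (1) there are an anisotropic form $\nu$ of degree $b$ in $M$ variables and an anisotropic binary form $G$ of degree $b+1$. After scaling we may write
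$$G(x,y)=x^{b+1}+y\sum_{i=0}^b\gamma_ix^iy^{b-i}.$$
Write each monomial of $\nu$ as an ordered product of $b$ variables. Let $\nu_i(s,t)$ be obtained by substituting coordinates of $s$ for the first $i$ factors and coordinates of $t$ for the others. Then $\nu_i(xw,yw)=x^iy^{b-i}\nu(w)$. We set
$$A=\nu(s),\qquad B=\sum_{i=0}^b\gamma_i\nu_i(s,t).$$
If $s$ and $t$ are linearly independent, then $A\ne0$ and hence $As+Bt\ne0$. Otherwise $s=xw$ and $t=yw$ with $0\ne w\in E^M$ and $0\ne(x,y)\in E^2$. In this case
$As+Bt=\nu(w)G(x,y)w\ne0$.
\end{proof}

\begin{lemma}\label{frame}
There are syzygies $\omega_1,\ldots,\omega_n$ of degree at most $c_1m$ which induce linearly independent linear forms on $T_x$ for every $x\in X(E)$.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_h$ be a basis of the space of forms of degree $\delta$ vanishing on $X$. At every point $x$ of $X$ their gradients span the annihilator of $\widehat T_x$, which has dimension $N-n$.

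Suppose that $j\le n$ and that $\omega_1,\ldots,\omega_{j-1}$ have been constructed. For a syzygy $\omega$, let $\Theta(\omega)$ be the list of all maximal minors of all matrices with rows
$$\nabla g_{i_1},\ldots,\nabla g_{i_{N-n}},\ \omega_1,\ldots,\omega_{j-1},\ \omega .$$
The length $M$ of this list is bounded in terms of $N$ and $\delta$. Its entries are forms of a common degree, and $\Theta$ is $S$-linear. The vector $\Theta(\omega)(x)$ is non-zero if and only if $\omega_1,\ldots,\omega_{j-1},\omega$ are independent on $T_x$. Let $Z(\omega)$ be the set of all $x\in X(E)$ at which it vanishes. As $j\le n$, the sets $Z(\kappa_{ab})$ have empty intersection.

For two syzygies $\omega,\omega'$ of the same degree we define, with $A$ and $B$ from Lemma \ref{combine},
$$\omega*\omega'=A(\Theta(\omega),\Theta(\omega'))\,\omega+B(\Theta(\omega),\Theta(\omega'))\,\omega'.$$
This is a syzygy, and $\Theta(\omega*\omega')=A\,\Theta(\omega)+B\,\Theta(\omega')$. Hence
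$$Z(\omega*\omega')=Z(\omega)\cap Z(\omega').$$
We list the Koszul syzygies, with repetitions, so that their number is a power of $2$. We combine them in pairs, then combine the results in pairs, and so on. The last syzygy $\omega_j$ satisfies $Z(\omega_j)=\emptyset$.

The total number of operations for $j=1,\ldots,n$ is bounded in terms of $N$. Each operation multiplies the largest degree constructed so far by at most $c_2(\log 2m)^2$. So all degrees are bounded by a fixed polynomial in $\log 2m$, and therefore by $c_1m$.
\end{proof}

\begin{example}
Let $X=\PP^n$ with $n$ odd. The syzygy $\omega=\kappa_{01}+\kappa_{23}+\cdots+\kappa_{n-1,n}$ has no zero at all, and $f_\omega$ defines the smooth space-filling hypersurface of degree $Q+1$ considered in \cite{katz}. The syzygies of Lemma \ref{frame} do in general become dependent over $\Kbar$, and the forms $f_{\omega_j}$ need not define a smooth variety. We will have to perturb them.
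\end{example}

\section{Singular points along a Frobenius orbit}

We recall three standard facts.
\begin{enumerate}
\item[(a)] An affine variety over $\Kbar$ of dimension $s$ and degree $\beta$ has at most $\beta q^s$ points with coordinates in $K$. A projective one has at most $\beta\cdot\#\PP^s(K)\le2\beta q^s$. The variety need not be defined over $K$ (see \cite{lachaudrolland}).
\item[(b)] In an irreducible projective variety of dimension $w$ and degree $\Delta$, the common zero set of any collection of forms of degree at most $D$ has at most $\Delta D^w$ irreducible components (B\'ezout's inequality).
\item[(c)] If $Z\subset\PP^N$ is a finite subscheme of length at most $a+1$, then the forms of degree $a$ surject onto $H^0(Z,\shO_Z(a))$ (see \cite[Lemma 2.1]{poonen}).
\end{enumerate}

Let $W\subseteq\PP^N$ be smooth. The \emph{jet} of a form $f$ of degree $d$ at a point $x\in W$ is its image in $\shO_W(d)_x/\fom_x^2\shO_W(d)_x$. We say that $f$ is \emph{singular on $W$ at $x$} if this jet is zero. The estimate in the next lemma does not involve the characteristic.

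\begin{lemma}\label{orbit}
Let $W\subseteq\PP^N$ be a smooth, projective, geometrically irreducible variety over $K$ of dimension $w\ge1$ and degree $\Delta$, cut out as a scheme by forms of degree at most $d$. Let $\Sigma$ be a finite set of closed points of $W$, let $\ell\ge1$, and let $f^0\in S_d$. Let $H\subseteq S_d$ be a subspace such that the elements of $H\otimes\Kbar$ take arbitrary jets at any $\ell$ distinct geometric points of $W\setminus\Sigma$.

Then the proportion of those $f\in f^0+H$ which are singular on $W$ at some closed point of degree $\ge\ell$ outside $\Sigma$ is at most
$$\Delta\,\bigl((w+2)N\ell d\bigr)^w\,q^{-\ell}.$$
\end{lemma}

\begin{proof}
We work over $\Kbar$ and denote by $F$ the morphism which raises the coordinates to their $q$-th powers. Let $U$ be the set of geometric points of $W\setminus\Sigma$ which have degree $\ge\ell$ over $K$. It is open and dense in $W_{\Kbar}$, because its complement is finite. For $x\in U$ the points $x,Fx,\ldots,F^{\ell-1}x$ are distinct and lie in $U$.

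Put $h=\dim H$ and $\rho=(w+1)\ell$. Let $\PP^h$ be the projective closure of the affine space $f^0+H\otimes\Kbar$. Its points are the classes of pairs $(\lambda,g)$, and such a pair represents the form $\lambda f^0+g$. For $x\in U$ let $\Lambda_x\subset\PP^h$ consist of the points whose form is singular on $W$ at $x,Fx,\ldots,F^{\ell-1}x$. By the hypothesis on $H$, this is a linear subspace of codimension $\rho$.

A form $f$ is singular on $W$ at $y$ if and only if $f(y)=0$ and all maximal minors vanish at $y$ for all matrices consisting of $\nabla f$ and $N-w$ gradients of equations of $W$. These conditions are linear in $f$ and have degree at most $Nd$ in $y$. Hence $\Lambda_x$ is defined by linear equations whose coefficients are forms in $x$ of degree at most
$$D=Ndq^{\ell-1}.$$
The system has constant rank on $U$. So the $\Lambda_x$ form a projective bundle over $U$, which is irreducible of dimension $h-\rho+w$. The closure $B\subseteq\PP^h$ of their union is therefore irreducible, and its codimension $t$ satisfies $\rho-w\le t\le\rho$.

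We bound the degree of $B$. A general linear subspace $L\subseteq\PP^h$ of dimension $t$ meets $B$ in exactly $\deg B$ points, each of which lies in some $\Lambda_x$. For $z\in L\cap B$ consider the non-empty closed subset $U_z=\{x\in U: z\in\Lambda_x\}$ of $U$. These subsets are pairwise disjoint, since $L\cap\Lambda_x$ is a linear space contained in the finite set $L\cap B$. So their union
$$U_L=\{x\in U: L\cap\Lambda_x\ne\emptyset\}$$
has at least $\deg B$ irreducible components. On the other hand, $U_L$ is the zero set in $U$ of the minors of size $t+1$ of our linear system restricted to $L$. They have degree at most $(\rho+1)D$, and (b) gives
$$\deg B\le\Delta\bigl((\rho+1)D\bigr)^w .$$

Now suppose that $f\in f^0+H$ is singular on $W$ at $x\in U$. As $f$ and $W$ are defined over $K$, it is then singular at every $F^ix$. Thus $f$ is a $K$-point of the affine part of $B$. By (a), the proportion of such $f$ is at most
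$$q^{-t}\deg B\le\Delta\bigl((\rho+1)Nd\bigr)^w\,q^{w(\ell-1)+w-(w+1)\ell}=\Delta\bigl((\rho+1)Nd\bigr)^wq^{-\ell}.$$
Since $\rho+1\le(w+2)\ell$, the lemma follows.
\end{proof}

\section{Space-filling complete intersections}

\begin{theorem}\label{main}
For all $N$ and $\delta$ there is a constant $c$ with the following property. Let $X\subseteq\PP^N$ be a smooth, projective, geometrically irreducible variety of dimension $n$ and degree $\delta$ over $\FF_q$. Let $m\ge1$, $1\le r<n$ and
$$d\ge2q^m+cm .$$
Then there are forms $f_1,\ldots,f_r$ of degree $d$ over $\FF_q$ such that the scheme $Y=X\cap V_+(f_1,\ldots,f_r)$ is smooth and geometrically irreducible of dimension $n-r$, and $Y(\FF_{q^m})=X(\FF_{q^m})$.
\end{theorem}

\begin{proof}
We construct affine spaces of forms whose members behave correctly at the $E$-points and at the points with a small residue field. Then we show that a random choice from these spaces works with positive probability. The constant $c$ is taken large enough for the finitely many requirements below.

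\smallskip
\noindent\underline{Step 1.} We fix the behaviour at the points of $X(E)$.

Let $\omega_1,\ldots,\omega_r$ be as in Lemma \ref{frame}. For $c$ large we have $d\ge\delta$ and $d-Q-\deg\omega_j\ge b(N+1,m)$. So Lemma \ref{combine} provides anisotropic forms $u_j\in S$ such that $f_j^0=u_jf_{\omega_j}$ has degree $d$. By \eqref{gradient}, these forms vanish at every $x\in X(E)$, and their gradients $-u_j(x)\omega_j(x)$ are independent on $T_x$.

The common zeros of the forms
$$P_{ab}=X_a^QX_b-X_aX_b^Q$$
are exactly the points of $\PP^N(E)$. Let $J$ be the ideal generated by the squares $P_{ab}^2$. Adding elements of $J_d$ to the $f_j^0$ does not change their jets at the points of $X(E)$.

Let $Z$ be a finite subscheme of $\PP^N$, over $K$ or over $\Kbar$, which avoids $\PP^N(E)$. The $P_{ab}^2$ generate $\shO_Z(2Q+2)$. So (c) shows, over the respective field, that
\begin{equation}\label{onto}
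J_d\longrightarrow H^0(Z,\shO_Z(d))\ \text{ is surjective if }\ \operatorname{length}Z\le d-2Q-1 .
\end{equation}

\smallskip
\noindent\underline{Step 2.} We remove the other points with a small residue field.

Let $e_0$ be the least integer with $q^{e_0}\ge16n\delta$. Let $\Sigma_0$ be the set of closed points of $X$ whose degree is smaller than $e_0$ and does not divide $m$. By (a), the sum $\lambda$ of their degrees satisfies
$$\lambda\le\sum_{1\le e<e_0}2\delta q^{en}\le4\delta(16n\delta)^n .$$
Let $\ell$ be the largest integer with
$$\lambda+(n+1)\ell\le d-2Q-1 .$$
By enlarging $c$ we can make $\ell/m$ exceed any given constant. By the maximality of $\ell$ we also have $d\le c_3Q\ell$.

Using \eqref{onto}, we add an element of $J_d$ to $f_1^0$ so that $f_1^0$ vanishes at no point of $\Sigma_0$. Let $H\subseteq J_d$ be the subspace of forms vanishing on $\Sigma_0$. Let $\Sigma$ be the union of $\Sigma_0$ and the set of closed points of $X$ of degree dividing $m$. The first infinitesimal neighbourhood of a geometric point of $X$ has length $n+1$. So by \eqref{onto}, the elements of $H\otimes\Kbar$ take arbitrary jets on $X$ at any $\ell$ or fewer geometric points outside $\Sigma$. The same then holds on every smooth subvariety of $X$.

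Now choose $f_j\in f_j^0+H$ for $j=1,\ldots,r$ uniformly and independently. Put $W_0=X$ and $W_j=W_{j-1}\cap V_+(f_j)$. We say that the choice \emph{fails at $(j,x)$} if $W_{j-1}$ is smooth and geometrically irreducible of dimension $n-j+1$, and $f_j$ is singular on $W_{j-1}$ at its closed point $x$.

Suppose that the choice fails nowhere. Then by induction each $W_j$ is a smooth ample divisor on $W_{j-1}$. Since $\dim W_{j-1}\ge2$, it is geometrically connected \cite[Corollary III.7.9]{hartshorne}, hence geometrically irreducible. So $Y=W_r$ has the required properties. There is no failure at a point of $\Sigma$, by Step 1 and because $f_1$ does not vanish on $\Sigma_0$. All other closed points have degree at least $e_0$.

\smallskip
\noindent\underline{Step 3.} A failure at a point of degree less than $\ell$ has probability at most $\frac14$.

Let $x\notin\Sigma$ have degree $e<\ell$. The jets of $f_1,\ldots,f_r$ on $X$ at $x$ are independent and uniformly distributed in a set of $q^{e(n+1)}$ elements. A failure at $(j,x)$ requires that $f_1,\ldots,f_{j-1}$ vanish at $x$ with independent differentials, which has probability at most $q^{-e(j-1)}$. It also requires that the jet of $f_j$ lies in the span of their jets, which then has probability $q^{-e(n+2-j)}$. So it has probability at most $q^{-e(n+1)}$. Summing over $j$ and $x$ with the help of (a), we obtain at most
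$$\sum_{e\ge e_0}n\cdot2\delta q^{en}\cdot q^{-e(n+1)}\le4n\delta q^{-e_0}\le\frac14 .$$

\smallskip
\noindent\underline{Step 4.} A failure at a point of degree at least $\ell$ has probability at most $\frac14$.

Fix $j$, and fix $f_1,\ldots,f_{j-1}$ such that $W_{j-1}$ is smooth and geometrically irreducible of dimension $w=n-j+1$. This variety has degree $\delta d^{j-1}$ and is cut out by forms of degree at most $d$. By Lemma \ref{orbit}, the conditional probability that $f_j$ is singular on it at a point of degree $\ge\ell$ outside $\Sigma$ is at most
$$\delta d^{j-1}\bigl((n+2)N\ell d\bigr)^{n-j+1}q^{-\ell}\le\delta\bigl((n+2)N\ell d\bigr)^nq^{-\ell}.$$
As $d\le c_3Q\ell$, the sum over $j$ is at most $c_4Q^n\ell^{2n}q^{-\ell}$. We may assume $\ell\ge2nm$, so that $Q^n\le q^{\ell/2}$. Then the sum is at most $c_4\ell^{2n}2^{-\ell/2}$, and this is at most $\frac14$ once $c$, and with it $\ell$, is large enough.

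By Steps 3 and 4, at least half of all choices fail nowhere.
\end{proof}

For $1\le k<n$ let $\mu_k(X,E)$ be the least degree of a $k$-dimensional subvariety of $X$ which is space-filling for $E$.

\begin{corollary}\label{order}
There is a constant $c$, depending only on $N$ and $\delta$, such that
$$(1-cQ^{-1/2})\,Q^{n-k}\le\mu_k(X,E)\le\delta\,(2Q+cm)^{n-k}.$$
In particular, $\mu_k(X,E)$ lies between two positive multiples of $Q^{n-k}$, with factors depending only on $N$ and $\delta$.
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{main} with $r=n-k$. If $Y$ is space-filling of dimension $k$, then (a), applied over $E$, gives $\#X(E)\le\deg Y\cdot\#\PP^k(E)$. By the Lang--Weil estimate \cite{langweil} we have $|\#X(E)-Q^n|\le c_5Q^{n-1/2}$, and the lower bound follows. For the last statement note that $m\le Q$, and that $\mu_k(X,E)\ge1$ covers the bounded values of $Q$.
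\end{proof}

\section{Hypersurface sections of degree close to $q$}

In this section $E=K$. For a single equation we can dispense with the squares in Step 1. Let $I\subset S$ be the ideal generated by the forms $P_{ab}=X_a^qX_b-X_aX_b^q$.

\begin{theorem}\label{hypersurface}
Fix $N$ and $\delta$, and let $X$ be as in Theorem \ref{main}, with $n\ge2$.
\begin{enumerate}
\item As $q\to\infty$ and $d-q\to\infty$, the proportion of those $f\in I_d$ for which $X\cap V_+(f)$ is smooth of dimension $n-1$ tends to $\exp(-1)$, uniformly in $X$.
\item There is a constant $c$ such that, for every $q$ and every $d\ge q+c$, some form of degree $d$ cuts out on $X$ a space-filling subvariety of dimension $n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We obtain a uniformly distributed element of $I_d$ as $f=\sum_{a<b}g_{ab}P_{ab}$, with independent uniform $g_{ab}\in S_{d-q-1}$. At a point $x\in X(K)$ we have
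$$f(x)=0,\qquad\nabla f(x)=\sum_{a<b}g_{ab}(x)\kappa_{ab}(x).$$
So $f$ is singular on $X$ at $x$ with probability $q^{-n}$. By (c), any $i\le d-q$ of these events are independent. Hence the $i$-th sum in the inclusion--exclusion formula equals
$$\binom{\#X(K)}{i}q^{-ni}.$$
For fixed $i$ it tends to $1/i!$, uniformly in $X$, by the Lang--Weil estimate. By the Bonferroni inequalities, the probability that $f$ is singular at no rational point tends to $\sum_{i\geq 0}(-1)^i/i!=\exp(-1)$.

It remains to show that the other points contribute nothing in the limit. Let $\ell$ be the largest integer with $(n+1)\ell\le d-q$. Then $\ell\to\infty$ and $d\le c_6q\ell$. As in \eqref{onto}, the elements of $I_d\otimes\Kbar$ take arbitrary jets on $X$ at any $\ell$ or fewer geometric points outside $X(K)$. So a singularity at a point of degree $e$ with $2\le e<\ell$ has probability at most
$$\sum_{e\ge2}2\delta q^{en}q^{-e(n+1)}\le4\delta q^{-2}.$$
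By Lemma \ref{orbit}, a singularity at a point of degree $\ge\ell$ has probability at most $c_7q^n\ell^{2n}q^{-\ell}$. Both bounds tend to $0$.

(2) Every $f\in I_d$ vanishes on $X(K)$, and a smooth ample divisor on $X$ is geometrically irreducible. So (1) proves the claim for $q\ge q_0$ and $d\ge q+c$, with $q_0$ and $c$ depending only on $N$ and $\delta$. For $q<q_0$ we have $2q<q+q_0$, and Theorem \ref{main} applies after enlarging $c$.
\end{proof}

\begin{example}
No non-zero form of degree at most $q$ vanishes on all of $\PP^n(\FF_q)$. By Theorem \ref{hypersurface}, smooth space-filling hypersurfaces of $\PP^n$ exist in all degrees $d\ge q+c$. So the degrees which occur are determined up to a number of exceptions which is bounded independently of $q$. For a surface $X$ the same theorem gives space-filling curves of degree at most $\delta(q+c)$.
\end{example}

\begin{remark}\label{limits}
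The proof of Theorem \ref{hypersurface} does not extend to $r\ge2$ equations. For random $f_1,\ldots,f_r\in I_d$, the differentials are dependent at a given rational point with probability about $q^{-(n-r+1)}$. So the expected number of singular rational points is about $q^{r-1}$. This is the reason for Lemma \ref{frame} and for the factor $2$ in Theorem \ref{main}. For $X=\PP^n$ and $Q\to\infty$, Corollary \ref{order} places $\mu_k(X,E)/Q^{n-k}$ between $1-o(1)$ and $2^{n-k}+o(1)$. We do not know whether the factor $2$ can be removed for all $r$.
\end{remark}

\end{document}
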